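\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}

\title{Edge fluctuations of random normal matrices from a single radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
García-Zelada described five regimes for the largest eigenvalue moduli of a random normal matrix with radial potential: two Coulombian, two Gumbel and one exponential. We give a short common proof of the five theorems under their original hypotheses, for the spectral radius and for the point process of moduli. Kostlan's independent log-radii are exponential tilts of one of them, and this gives a geometric bound on their tails that holds for every potential and every matrix size. The bound replaces the kernel asymptotics and the regime-by-regime truncations. The proof also corrects the constant in one case of the weakly confining Gumbel theorem.
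\end{abstract}

\noindent{\small\textit{2010 MSC:} 60G55; 60F05; 60G70; 60B20}

\vspace{3mm}
\hrule

\section{Introduction}

This article is about the particles of largest modulus in a radial determinantal Coulomb gas. The main result of García-Zelada \cite{GZ} is a list of five limit theorems for these particles, valid for potentials that need be neither smooth nor convex. Our aim is to show that all five follow from one elementary inequality, Lemma \ref{lem:tilt}, and dominated convergence.

We first recall some earlier work. Kostlan \cite{Kostlan} observed that the moduli of the Ginibre eigenvalues are distributed as independent variables, and Rider \cite{Rider} deduced the Gumbel law for their maximum. The Gumbel law was extended to other potentials by Chafaï and Péché \cite{CP}, Ebrahimi and Zohren \cite{EZ}, and Ameur, Kang and Seo \cite{AKS}. Ma and Meng \cite{MM} recently found the sharp rate of convergence for a class of $C^3$ potentials. Hard edges were studied by Seo \cite{Seo1,Seo2}. Non-Poissonian limits appear in the work of Jiang and Qi \cite{JQ}, Butez and García-Zelada \cite{BGZ}, and Chafaï, García-Zelada and Jung \cite{CGZJ}.

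After Kostlan's reduction, the difficulty is to control $n$ different laws at once. For smooth potentials this is done in \cite{MM,Seo2} by saddle-point estimates that are uniform over a growing range of indices, with a separate argument for the remaining indices. For the rough potentials of \cite{GZ}, three methods are used there. The Coulombian theorems go through an inversion of the plane, two kernel limits and a continuity theorem for determinantal processes. The Gumbel theorems need five tail lemmas and two propositions on intensities. The exponential theorem needs a third kernel limit. None of these steps occurs below. Lemma \ref{lem:tilt} bounds all $n$ tails by the tail of a single radius, so it is enough to study that radius and to find pointwise limits of normalizing constants. The argument concerns only the moduli, as do the five theorems; it does not give the limiting planar kernels that are also found in \cite{GZ}.

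Several ingredients are borrowed. Lemma \ref{lem:tilt} is the classical monotone likelihood ratio argument for exponential families. It quantifies the stochastic ordering of the radii used in \cite{JQ,MM}. The termwise limit of a product in Section \ref{sec:Coulomb} is how \cite{JQ} treats the spherical ensemble. The normalizations, the rescaling in Lemma \ref{lem:Laplace} and the device of writing a sum as the integral of a step function are taken from \cite{GZ}; see also \cite{EZ} for the scaling of the index. What we add is the use of the inequality as the only uniform estimate in the index, in every regime.

Here is the model. Let $V:[0,\infty)\to\RR$ be continuous. In the \emph{hard-edge} case, let instead $V$ be real and continuous on $[0,1]$ and equal to $+\infty$ on $(1,\infty)$. Given $\kappa_n>0$, the particles $(z_1,\dots,z_n)\in\mathbb C^n$ have density proportional to
\begin{equation}\label{eq:gas}
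\prod_{i<k}|z_i-z_k|^2\,\prod_{i=1}^n e^{-2\kappa_nV(|z_i|)},
\end{equation}
and $M_n=\max_i|z_i|$. The hypotheses of each theorem imply that $\kappa_n/n\to1$ and that \eqref{eq:gas} is integrable for large $n$. We often omit the index $n$. Inequalities involving $n$ are meant for large $n$, and $C$ denotes a constant independent of $n$.

Section \ref{sec:results} states the five theorems, and Section \ref{sec:structure} contains the common tools. The Coulombian, Gumbel and exponential limits are proved in Sections \ref{sec:Coulomb}, \ref{sec:Gumbel} and \ref{sec:Exp}. Section \ref{sec:app} adds two complementary cases.

\section{Limits of the outermost particles}\label{sec:results}

The theorems of this section carry the same numbers as in the arXiv version of \cite{GZ}.

\begin{definition}[Standard potential]
We call $V$ \emph{standard} if $V(1)=0$, $V(r)>\log r$ for $r<1$, and $V(r)\ge\log r$ for $r>1$.
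\end{definition}

All potentials below are standard. The next notion lets us treat the point process and its maximum together.

\begin{definition}[Convergence of counting functions]
Let $I=(R,\infty)$ with $R\ge-\infty$. Let $N_n(t)$ and $N(t)$ count the points in $(t,\infty)$ of random configurations $\mathcal X_n$ and $\mathcal X$. We write $\mathcal X_n\Rightarrow\mathcal X$ on $I$ if $N(t)$ is almost surely finite for $t\in I$ and the finite-dimensional laws of $(N_n(t))_{t\in I}$ converge to those of $(N(t))_{t\in I}$.
\end{definition}

In that case $\PP(\max\mathcal X_n\le t)\to\PP(N(t)=0)$ for $t\in I$. Moreover, $\mathcal X_n$ converges in law to $\mathcal X$ as a point process on $I$, which amounts to the convergence in law of $\sum_{x\in\mathcal X_n}f(x)$ to $\sum_{x\in\mathcal X}f(x)$ for every $f\in C_c(I)$ \cite[Theorem 4.11]{Kallenberg}. Indeed, take $t\in I$ to the left of the support of $f$. For every $\eta>0$, the function $f$ is within $\eta1_{(t,\infty)}$ of a linear combination of functions $1_{(t_i,\infty)}$ with $t_i\in I$, and $N_n(t)$ is tight.

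\subsection{Coulombian limits}

\begin{theorem}[An annulus of outliers]\label{th:annulus}
Let $1\le R<\widetilde R\le\infty$. Assume that $V(r)=\log r$ on $[R,\widetilde R)$, that $V(r)>\log r$ on $(1,R)\cup(\widetilde R,\infty)$, and that $\kappa_n-n\to\chi\in(0,\infty)$. Let $Y_0,Y_1,\dots$ be independent, $Y_j$ having density proportional to $r^{-2(j+\chi)-1}$ on $[R,\widetilde R)$. Then $\{|z_i|\}\Rightarrow\{Y_j:j\ge0\}$ on $(R,\infty)$ and, for $t\in[R,\widetilde R)$,
\[
\PP(M_n\le t)\longrightarrow\prod_{j=0}^\infty\frac{R^{-2(j+\chi)}-t^{-2(j+\chi)}}{R^{-2(j+\chi)}-\widetilde R^{-2(j+\chi)}}.
\]
\end{theorem}

\begin{theorem}[Finitely many outliers]\label{th:finite}
Assume that $V(r)>\log r$ for $r>1$ and that, for some $\alpha,\gamma,q_+,q_-\in(0,\infty)$,
\[
\lim_{r\to\infty}r^\alpha(V(r)-\log r)=\gamma,\qquad
\lim_{r\to1^\pm}\frac{V(r)}{r-1}=1\pm q_\pm .
\]
Assume that $\kappa_n-n\to\chi\in(0,\alpha/2)$ with $\alpha/2-\chi\notin\mathbb Z$. Let $Y_0,Y_1,\dots$ be independent, $Y_j$ having density proportional to $r^{-2(j+\chi)-1}e^{-r^{-\alpha}}$ on $(0,\infty)$. Then
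\[
\{n^{-1/\alpha}|z_i|\}\Rightarrow\{(2\gamma)^{1/\alpha}Y_j:0\le j<\alpha/2-\chi\}\quad\text{on }(0,\infty).
\]
In particular, for $t>0$ and in terms of the upper incomplete gamma function,
\[
\PP(n^{-1/\alpha}M_n\le t)\longrightarrow\prod_{j=0}^{\lfloor\alpha/2-\chi\rfloor}\frac{\Gamma\big(2(j+\chi)/\alpha,\,2\gamma t^{-\alpha}\big)}{\Gamma\big(2(j+\chi)/\alpha\big)}.
\]
\end{theorem}

\subsection{Gumbel limits}

\begin{theorem}[Strong confinement]\label{th:strong}
Assume that $V(r)>\log r$ for $r>1$, that $\liminf_{r\to\infty}V(r)/\log r>1$ and that, for some $\alpha\ge1$ and $\varepsilon,\lambda_+,\lambda_->0$,
\[
V(r)-\log r=
\begin{cases}
\frac{\lambda_+}{\alpha}(r-1)^\alpha+o\big((r-1)^{\alpha+\varepsilon}\big)&\text{as }r\to1^+,\\[1mm]
\frac{\lambda_-}{\alpha}(1-r)^\alpha+o\big((1-r)^{\alpha}\big)&\text{as }r\to1^-.
\end{cases}
\]
Assume that $\kappa_n=n+(\xi+o(1))(2\lambda_+n/\log n)^{1/\alpha}$ with $\xi\in\RR$. Define $\Delta_n$, $\delta_n$ and $A$ by
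\[
\Delta_ne^{\Delta_n/\alpha}=n^{1/\alpha},\quad
\delta_n=\Big(\frac{\Delta_n}{2\lambda_+\kappa_n}\Big)^{1/\alpha},\quad
A=\Big(\frac2\alpha\Big)^{1-1/\alpha}\Gamma\Big(\frac1\alpha\Big)\big(\lambda_-^{-1/\alpha}+\lambda_+^{-1/\alpha}\big).
\]
Then $\{\delta_n^{-1}\Delta_n(|z_i|-1-\delta_n)\}\Rightarrow\mathcal P$ on $\RR$, where $\mathcal P$ is Poisson with intensity $A^{-1}e^{-2\xi-s}\dd s$. In particular, for $t\in\RR$,
\[
\PP\big(\delta_n^{-1}\Delta_n(M_n-1-\delta_n)\le t\big)\longrightarrow\exp\big(-A^{-1}e^{-2\xi-t}\big).
\]
\end{theorem}

\begin{theorem}[Weak confinement]\label{th:weak}
Assume that $V(r)=\log r$ for $r\ge1$ and that $V(r)-\log r\sim\frac\lambda\alpha(1-r)^\alpha$ as $r\to1^-$, with $\alpha\ge1$ and $\lambda>0$. Assume that $\kappa_n/n\to1$, $\kappa_n-n\to\infty$ and $(\kappa_n-n)/n^{1/\alpha}\to c\in[0,\infty)$. Define $\Delta_n$ and $A$ by
\begin{equation}\label{eq:Aweak}
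\Delta_ne^{\Delta_n}=\kappa_n-n,\qquad A=2c\int_0^\infty e^{2cy-2\lambda y^\alpha/\alpha}\dd y .
\end{equation}
Then $\{2(\kappa_n-n)(|z_i|-1)-\Delta_n\}\Rightarrow\mathcal P$ on $\RR$, where $\mathcal P$ is Poisson with intensity $(1+A)^{-1}e^{-s}\dd s$. In particular, for $t\in\RR$,
\[
\PP\big(2(\kappa_n-n)(M_n-1)-\Delta_n\le t\big)\longrightarrow\exp\big(-(1+A)^{-1}e^{-t}\big).
\]
\end{theorem}

The constant in \eqref{eq:Aweak} is a correction. The one printed in \cite[Theorem 2.6]{GZ} equals the same expression without the factor $e^{2cy}$. The two agree when $c=0$, but for $c>0$ the printed constant is too small. The discrepancy comes from the proof of \cite[Proposition 5.7]{GZ}, where the factor $(1+x/n^{1/\alpha})^{2(n-\kappa_n)}$ is treated as tending to $1$ although its limit is $e^{-2cx}$.

\subsection{Exponential limit}

\begin{theorem}[Hard edge]\label{th:hard}
In the hard-edge case, assume that $V(r)/(r-1)\to1-q$ as $r\to1^-$, with $q>0$, and that $\kappa_n/n\to1$. Put
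\[
Q=\max\{p\ge0:V(r)\ge(1-p)\log r\text{ for all }r\in(0,1]\},\qquad A=q^2-(q-Q)^2.
\]
Then $\{n^2(1-|z_i|)\}$ converges in law, as a point process on $[0,\infty)$, to a Poisson process of intensity $A$, and $\PP(n^2(1-M_n)\le t)\to1-e^{-At}$ for $t\ge0$.
\end{theorem}

\section{Structure of the moduli}\label{sec:structure}

\subsection{Kostlan's radii as tilts of one law}

We use the logarithm of the modulus as coordinate. Define
\[
W(x)=2\big(V(e^x)-x\big),\qquad u_j=2(\kappa-n+j),\qquad Z_j=\int_\RR e^{-u_jx-\kappa W(x)}\dd x\quad(0\le j<n).
\]
Since $V$ is standard and bounded on $[0,1]$,
\begin{equation}\label{eq:W}
W\ge0,\qquad W(x)>0\ \text{ and }\ W(x)\ge2|x|-C\ \text{ for }x<0 .
\end{equation}
Let $X_0,\dots,X_{n-1}$ be independent, $X_j$ having density $e^{-u_jx-\kappa W(x)}/Z_j$.

\begin{lemma}[Kostlan]
The configurations $\{|z_i|\}$ and $\{e^{X_j}\}$ have the same law.
\end{lemma}

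\begin{proof}
We recall the argument of \cite{Kostlan,CP}. Expand the Vandermonde determinant and its conjugate in \eqref{eq:gas} as sums over permutations. Integration over the arguments of the $z_i$ removes the terms where the two permutations differ. Hence the moduli have density proportional to $\sum_\pi\prod_ir_i^{2\pi(i)-1}e^{-2\kappa V(r_i)}$. This is the law of a uniform shuffle of independent variables with densities proportional to $r^{2k-1}e^{-2\kappa V(r)}$, $1\le k\le n$. Put $k=n-j$ and $r=e^x$.
\end{proof}

For $j\ge n$ we set $X_j=-\infty$ and $Z_j=\infty$; these indices contribute no point.

\begin{lemma}[Comparison with $X_0$]\label{lem:tilt}
For all $j\ge0$ and all real numbers $x_-<x<x_+$,
\[
\frac{Z_0}{Z_j}e^{-2jx_+}\PP(x<X_0\le x_+)
\le\PP(X_j>x)
\le\frac{Z_0}{Z_j}e^{-2jx}\PP(X_0>x)
\le e^{-2j(x-x_-)}\frac{\PP(X_0>x)}{\PP(X_0\le x_-)}.
\]
\end{lemma}

\begin{proof}
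On $\RR$, the law of $X_j$ has the non-increasing density $y\mapsto(Z_0/Z_j)e^{-2jy}$ with respect to the law of $X_0$. This gives the first two inequalities. It also gives
\[
1\ge\PP(X_j\le x_-)\ge(Z_0/Z_j)\,e^{-2jx_-}\,\PP(X_0\le x_-),
\]
which implies the third.
\end{proof}

\subsection{Counting independent points}

Consider independent points on the line, the $j$-th of which exceeds $t$ with probability $p_j(t)$. Fix $t_1<\dots<t_m$ and $\tau_1,\dots,\tau_m\ge0$, and put $\omega_i=e^{-\tau_1-\dots-\tau_{i-1}}(1-e^{-\tau_i})$. Since $\exp(-\sum_i\tau_i1_{x>t_i})=1-\sum_i\omega_i1_{x>t_i}$, the counting function satisfies
\begin{equation}\label{eq:product}
\EE\exp\Big(-\sum_i\tau_iN(t_i)\Big)=\prod_j\Big(1-\sum_i\omega_i\,p_j(t_i)\Big).
\end{equation}
For a Poisson process the same expectation equals $\exp(-\sum_i\omega_i\,\EE N(t_i))$. By the continuity theorem for Laplace transforms, we can prove $\Rightarrow$ by passing to the limit in \eqref{eq:product}.

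\subsection{A Laplace integral}

Let $a>0$ and $\alpha\ge1$. Call a measurable $w:(0,\infty)\to(0,\infty]$ an \emph{$(a,\alpha)$-well} if $w(x)\sim ax^\alpha$ as $x\to0$ and $\inf_{x\ge\eta}w(x)/x>0$ for every $\eta>0$. For such a function there is $c_0>0$ with
\begin{equation}\label{eq:well}
w(x)\ge c_0\min(x,x^\alpha)\qquad\text{for all }x>0 .
\end{equation}
By \eqref{eq:W} and continuity, $x\mapsto W(-x)$ is an $(a,\alpha)$-well whenever $V(r)-\log r\sim\frac a2(1-r)^\alpha$ as $r\to1^-$.

\begin{lemma}[Integral over a well]\label{lem:Laplace}
Let $w$ be an $(a,\alpha)$-well. If $\kappa_n/n\to1$, $v_n=o(n)$ and $v_n/n^{1/\alpha}\to v\in\RR$, then
\[
n^{1/\alpha}\int_0^\infty e^{v_nx-\kappa_nw(x)}\dd x\longrightarrow\int_0^\infty e^{vy-ay^\alpha}\dd y .
\]
For $v=0$ the limit is $\Gamma(1+1/\alpha)\,a^{-1/\alpha}$.
\end{lemma}

\begin{proof}
Substitute $x=y/n^{1/\alpha}$. The exponent tends to $vy-ay^\alpha$. By \eqref{eq:well}, it is at most $-c_0nx/2\le-c_0y/2$ where $x\ge1$, and at most $(v+c_0/4)y-c_0y^\alpha/2$ where $x\le1$. Both bounds have integrable exponentials, because $v=0$ when $\alpha=1$. So dominated convergence applies.
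\end{proof}

\section{Proofs of the Coulombian limits}\label{sec:Coulomb}

In these two regimes it suffices to find the limit of each radius separately.

\begin{proposition}[One radius at a time]\label{prop:Coulomb}
Let $\beta_n>0$ and $R\ge0$. Let $T_0,T_1,\dots$ be independent non-negative variables without atoms in $(R,\infty)$, such that $\PP(T_0\le s)>0$ for all $s>R$. If $e^{X_j}/\beta_n\to T_j$ in law for every fixed $j$, then $\{|z_i|/\beta_n\}\Rightarrow\{T_j:j\ge0\}$ on $(R,\infty)$.
\end{proposition}

\begin{proof}
Let $R<s<t$. Lemma \ref{lem:tilt}, with $x=\log(\beta_nt)$ and $x_-=\log(\beta_ns)$, gives $\PP(e^{X_j}>\beta_nt)\le C(s/t)^{2j}$ with $C$ independent of $j$. Hence $\sum_j\PP(T_j>t)<\infty$ and, by dominated convergence,
\[
\sum_{j\ge0}\big|\PP(e^{X_j}>\beta_nt)-\PP(T_j>t)\big|\longrightarrow0 .
\]
Two products with factors in $[0,1]$ differ by at most the sum of the absolute differences of their factors. So \eqref{eq:product} converges to the same expression for $\{T_j\}$.
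\end{proof}

In the next two proofs $j$ is fixed and $u=\lim u_j=2(j+\chi)>0$, so that $u/2\le u_j\le2u$.

\begin{proof}[Proof of Theorem \ref{th:annulus}]
The function $e^{-u_jx-\kappa W(x)}$ tends to $e^{-ux}1_{[R,\widetilde R)}(e^x)$ almost everywhere. It is at most $e^{-ux/2}$ for $x\ge0$. By \eqref{eq:W} and $\kappa\ge2u$, it is at most $Ce^{-2u|x|}$ for $x<0$. So it converges in $L^1$, and $e^{X_j}\to Y_j$ in law. Proposition \ref{prop:Coulomb} with $\beta_n=1$ gives the convergence of the process, and the formula for $t>R$. The formula for $t=R$ follows by monotonicity, since the product tends to $0$ as $t\downarrow R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:finite}]
We split $Z_j$ at $x=1$. The function $W(-x)$ is a $(2q_-,1)$-well, and $W(x)$, replaced by $+\infty$ for $x>1$, is a $(2q_+,1)$-well. By Lemma \ref{lem:Laplace},
\begin{equation}\label{eq:near}
Z_j\,\PP(X_j\le1)\sim\frac1{2n}\Big(\frac1{q_-}+\frac1{q_+}\Big).
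\end{equation}
For the other part, put $x=y+\alpha^{-1}\log n$ and write $e^{-u_jx-\kappa W(x)}1_{x>1}=n^{-u_j/\alpha}g_n(y)$. On $[1,\infty)$ the function $e^{\alpha x}W(x)$ is positive, continuous and tends to $2\gamma$, so it has a lower bound $2\eta>0$. Therefore
\[
g_n(y)\to g(y):=\exp(-uy-2\gamma e^{-\alpha y}),\qquad g_n(y)\le(e^{-uy/2}+e^{-2uy})\exp(-\eta e^{-\alpha y}).
\]
Thus $g_n\to g$ in $L^1$. It follows that
\begin{equation}\label{eq:far}
Z_j\,\PP(X_j>1)\sim n^{-u_j/\alpha}\int_\RR g(y)\dd y
\end{equation}
and that, conditionally on $X_j>1$, the variable $n^{-1/\alpha}e^{X_j}$ converges in law to $(2\gamma)^{1/\alpha}Y_j$.

By \eqref{eq:near} and \eqref{eq:far}, $\PP(X_j>1)$ tends to $1$ if $u<\alpha$ and to $0$ if $u>\alpha$. So Proposition \ref{prop:Coulomb} applies with $\beta_n=n^{1/\alpha}$ and $R=0$, where $T_j=(2\gamma)^{1/\alpha}Y_j$ for $j<\alpha/2-\chi$ and $T_j=0$ otherwise. The formula for the maximum holds because $Y_j^{-\alpha}$ has the gamma law of shape $u/\alpha$.
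\end{proof}

\section{Proofs of the Gumbel limits}\label{sec:Gumbel}

\subsection{A Poisson criterion}

In the remaining regimes the number of relevant radii is of order $1/\delta$, for some $\delta\to0$, and each of them reaches the edge with probability of order $\delta$.

\begin{proposition}[Poisson limit from the tail of $X_0$]\label{prop:Poisson}
Let $b\ge0$, and let $\delta=\delta_n\to0$ and $\sigma=\sigma_n=o(\delta)$ be positive. Put $\ell(t)=\log(1+b\delta+\sigma t)$. Assume that
\begin{itemize}
\item[\rm(a)] $\delta^{-1}\PP(X_0>\ell(t))\to\Lambda(t)$ for every $t\in\RR$, where $\Lambda$ is finite and continuous and $\Lambda(+\infty)=0$;
\item[\rm(b)] $Z_0/Z_{\lfloor\theta/\delta\rfloor}\to h(\theta)<\infty$ for almost every $\theta>0$;
\item[\rm(c)] $\liminf\PP(X_0\le b'\delta)>0$ for some real $b'<b$.
\end{itemize}
Then $H=\int_0^\infty e^{-2b\theta}h(\theta)\dd\theta$ is finite and $\{(|z_i|-1-b\delta)/\sigma\}\Rightarrow\mathcal P$ on $\RR$, where $\mathcal P$ is the Poisson process with $\EE N(t)=H\Lambda(t)$.
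\end{proposition}

\begin{proof}
Let $p_j(t)=\PP(X_j>\ell(t))$, and note that $\ell(t)/\delta\to b$ for every $t$. By (a), (c) and Lemma \ref{lem:tilt} with $x_-=b'\delta$, there is $C$ independent of $j$ such that
\begin{equation}\label{eq:geometric}
p_j(t)\le C\delta\,e^{-(b-b')j\delta}\qquad\text{for all }j\ge0 .
\end{equation}
The display in the proof of that lemma also gives $h(\theta)\le Ce^{2b'\theta}$, so $H<\infty$.

Take $\theta$ as in (b), $j=\lfloor\theta/\delta\rfloor$ and $T>t$. By the first two inequalities of the lemma, with $x_+=\ell(T)$, every limit point of $p_j(t)/\delta$ lies between
\[
e^{-2b\theta}h(\theta)\big(\Lambda(t)-\Lambda(T)\big)\quad\text{and}\quad e^{-2b\theta}h(\theta)\Lambda(t).
\]
Letting $T\to\infty$ identifies the limit. By \eqref{eq:geometric} and dominated convergence,
\[
\sum_{j\ge0}p_j(t)=\int_0^\infty\delta^{-1}p_{\lfloor\theta/\delta\rfloor}(t)\dd\theta\longrightarrow H\Lambda(t).
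\]
Also $\sup_jp_j(t)\to0$ by \eqref{eq:geometric}. Hence \eqref{eq:product} tends to $\exp(-\sum_i\omega_iH\Lambda(t_i))$.
\end{proof}

\subsection{Proofs of Theorem \ref{th:strong} and Theorem \ref{th:weak}}

Both proofs apply Proposition \ref{prop:Poisson} with $b=1$ and $\sigma=\delta/\Delta$. In both we shall find $h=1$, and hence $H=1/2$.

\begin{proof}[Proof of Theorem \ref{th:strong}]
We may assume $\varepsilon\le1$. Put $a_\pm=2\lambda_\pm/\alpha$. The hypotheses imply that $W(\pm x)$ is an $(a_\pm,\alpha)$-well and that $W(x)=a_+x^\alpha+O(x^{\alpha+\varepsilon})$ as $x\downarrow0$. The definitions give $\Delta\sim\log n$ and
\[
\kappa a_+\delta^\alpha=\Delta/\alpha,\qquad u_0\delta\to2\xi,\qquad1/\delta=o(n^{1/\alpha}),\qquad\Delta\delta^\varepsilon\to0 .
\]

If $j=O(1/\delta)$, then $j<n$ and $u_j=o(n^{1/\alpha})$. Lemma \ref{lem:Laplace}, applied to each half-line, gives
\[
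n^{1/\alpha}Z_j\longrightarrow\Gamma(1+1/\alpha)\big(a_-^{-1/\alpha}+a_+^{-1/\alpha}\big)=A/2
\]
and shows that $\PP(X_0\le0)$ has a positive limit. So (b) holds with $h=1$, and (c) holds with $b'=0$.

For (a), substitute $x=\delta y$ with $y=1+s/\Delta$. The level $x=\ell(t)$ corresponds to $s=t+O(\Delta\delta)=t+o(1)$. Since $e^{-\Delta/\alpha}=\Delta n^{-1/\alpha}$,
\begin{equation}\label{eq:tail}
\frac{\PP(X_0>\ell(t))}{\delta}=\frac1{n^{1/\alpha}Z_0}\int_{t+o(1)}^\infty e^{-u_0\delta y-\psi_n(s)}\dd s,\qquad\psi_n(s)=\kappa W(\delta y)-\frac\Delta\alpha .
\end{equation}
For every fixed $K>1$, the expansion of $W$ gives
\[
\psi_n(s)=\frac\Delta\alpha(y^\alpha-1)+O(\Delta\delta^\varepsilon)\qquad\text{uniformly for }0<y\le K .
\]
So the integrand in \eqref{eq:tail} tends to $e^{-2\xi-s}$ locally uniformly in $s$. Since $y^\alpha-1\ge\alpha(y-1)$, we also get $\psi_n(s)\ge s-1$ for $1\le y\le K$.

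By \eqref{eq:well} there is $c_1\in(0,1)$ such that $\kappa W(\delta y)\ge c_0\kappa\delta^\alpha y\ge2c_1\Delta y$ for all $y\ge1$. Choose $K=1/c_1$. Then $\psi_n(s)\ge c_1\Delta y\ge c_1s$ for $y\ge K$. As $|u_0\delta y|\le C(1+s/\Delta)$, the integrand is at most $Ce^{-c_1s/2}$ for all $s\ge0$. Dominated convergence gives (a) with $\Lambda(t)=2A^{-1}e^{-2\xi-t}$, and so $H\Lambda(t)=A^{-1}e^{-2\xi-t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:weak}]
Here $u_0=2(\kappa-n)\to\infty$ and $\Delta\sim\log u_0$. Take $\delta=\Delta/u_0$, so that $\sigma=1/u_0$ and $e^{-\Delta}=2\delta$. If $j=O(1/\delta)$, then $j=o(u_0)$, hence $j<n$ and $u_j\sim u_0=o(n)$. Since $W=0$ on $[0,\infty)$, Lemma \ref{lem:Laplace} with $v=2c$ gives
\[
u_jZ_j=1+u_j\int_0^\infty e^{u_jx-\kappa W(-x)}\dd x\longrightarrow1+A .
\]
So (b) holds with $h=1$. For $x\ge0$ we have exactly $\PP(X_0>x)=e^{-u_0x}/(u_0Z_0)$. At $x=\delta/2$ this tends to $0$, which gives (c). At $x=\ell(t)$ we have $u_0x=\Delta+t+O(\Delta^2/u_0)$, which gives (a) with $\Lambda(t)=2e^{-t}/(1+A)$. Thus $H\Lambda(t)=e^{-t}/(1+A)$.
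\end{proof}

\section{Proof of the exponential limit}\label{sec:Exp}

\begin{proof}[Proof of Theorem \ref{th:hard}]
We apply Proposition \ref{prop:Poisson} with $b=0$, $\delta=1/n$ and $\sigma=1/n^2$. The function $W(-x)$ is a $(2q,1)$-well, and $2Q=\inf_{x>0}W(-x)/x$. In particular $0<Q\le\min(q,1)$. For $0\le\theta<1$ and $j=\lfloor\theta n\rfloor$,
\[
Z_j=\int_0^\infty e^{v_nx-\kappa w_\theta(x)}\dd x,\qquad w_\theta(x)=W(-x)-2\theta x,\qquad v_n=u_j-2\theta\kappa=o(n).
\]
If $\theta<Q$, then $w_\theta(x)\ge2(Q-\theta)x$, so $w_\theta$ is a $(2(q-\theta),1)$-well and Lemma \ref{lem:Laplace} gives $nZ_j\to1/(2(q-\theta))$. If $Q<\theta<1$, then $w_\theta$ is below a negative constant on some compact interval, so $Z_j\to\infty$. If $\theta\ge1$, then $Z_{\lfloor\theta n\rfloor}=\infty$. Thus (b) holds with $h(\theta)=(1-\theta/q)1_{\theta<Q}$.

We have $X_0\le0$, $u_0=o(n)$ and $1/Z_0\sim2qn$. On $[-\delta/(4q),0]$ the density of $X_0$ is therefore at most $(2q+o(1))n$. This interval has probability at most $1/2+o(1)$, which gives (c). For $t<0$ the interval $[\ell(t),0]$ has length $\sim|t|/n^2$, and the density on it is uniformly $\sim2qn$. This gives (a) with $\Lambda(t)=2q\max(-t,0)$.

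Hence $\{n^2(|z_i|-1)\}\Rightarrow\mathcal P$ on $\RR$, where $\mathcal P$ is Poisson on $(-\infty,0]$ with intensity
\[
2qH=\int_0^Q2(q-\theta)\dd\theta=A .
\]
Both assertions follow by a change of sign, since $M_n$ has no atoms.
\end{proof}

\section{Appendices}\label{sec:app}

The same two propositions give the point process limits in the appendices of \cite{GZ}.

\subsection{A random number of outliers}

Take $V$ and $Y_j$ as in Theorem \ref{th:finite}. Assume now that $\chi>0$, that $j_*=\alpha/2-\chi$ is a non-negative integer, and that $\kappa_n=n+\chi+(\xi+o(1))/\log n$ with $\xi\in\RR$. In the proof of Theorem \ref{th:finite} only the index $j_*$ needs a new argument. For it, $n^{1-u_{j_*}/\alpha}\to e^{-2\xi/\alpha}$ and $\int g=1/(2\alpha\gamma)$. So the ratio of \eqref{eq:near} to \eqref{eq:far} tends to
\[
p=\alpha\gamma e^{2\xi/\alpha}\big(q_-^{-1}+q_+^{-1}\big).
\]
By Proposition \ref{prop:Coulomb}, the limit of $\{n^{-1/\alpha}|z_i|\}$ on $(0,\infty)$ consists of the points $(2\gamma)^{1/\alpha}Y_j$ with $j<j_*$ and, independently with probability $1/(1+p)$, the point $(2\gamma)^{1/\alpha}Y_{j_*}$. This is the limit in \cite[Theorem 7.1]{GZ}.

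\subsection{A hard edge with exponent $\alpha>1$}

In the hard-edge case, assume that $V(r)-\log r\sim\frac\lambda\alpha(1-r)^\alpha$ as $r\to1^-$, with $\alpha>1$ and $\lambda>0$, and that $(n-\kappa_n)/n^{1/\alpha}\to\zeta\in\RR$. Put $J(v)=\int_0^\infty e^{2vy-2\lambda y^\alpha/\alpha}\dd y$, and take $b=0$, $\delta=n^{-1/\alpha}$ and $\sigma=\delta^2$ in Proposition \ref{prop:Poisson}.

Lemma \ref{lem:Laplace} gives $Z_{\lfloor\theta/\delta\rfloor}\sim\delta J(\theta-\zeta)$ for $\theta\ge0$, so (b) holds with $h(\theta)=J(-\zeta)/J(\theta-\zeta)$. The density of $X_0$ is at most $C/\delta$ on $[-\delta,0]$, which gives (c) for $b'<0$ close to $0$. For $t<0$ it is uniformly $\sim1/Z_0$ on $[\ell(t),0]$, which gives (a) with $\Lambda(t)=\max(-t,0)/J(-\zeta)$. Hence $\{n^{2/\alpha}(1-|z_i|)\}$ converges to a Poisson process on $[0,\infty)$ of intensity $\int_{-\zeta}^\infty J(v)^{-1}\dd v$, and $n^{2/\alpha}(1-M_n)$ converges to the exponential law with that parameter. This is the limit in \cite[Theorem 7.5]{GZ} for finite $\zeta$; for $\zeta=\infty$ the integral diverges.

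\end{document}
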